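\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\Ki}{\mathring K}
\newcommand{\Wi}{\mathring W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Alexandrov's theorem in anisotropic hyperbolic space]
{Alexandrov's theorem for anisotropic hypersurfaces in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the closed embedded equilibria of all smooth elliptic left-invariant
surface energies on hyperbolic space. In the upper half-space model they are
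homothetic copies of the Wulff shape. The same holds for higher order anisotropic
mean curvatures, and there are versions for capillary hypersurfaces in convex cones
and for non-compact hypersurfaces of finite weighted area. This carries the
Euclidean theorem of He, Li, Ma and Ge over to a curved ambient space. The proof
combines a Heintze--Karcher inequality, obtained along Euclidean segments instead
of geodesics, with a family of Minkowski formulas.
\end{abstract}

\maketitle

\section{Introduction}

A crystal in equilibrium is a critical point, at fixed volume, of a surface energy
whose density depends on the direction of the normal. To pose this problem in a
curved space one must be able to compare directions at different points. On a Lie
group, left translations do this. The simplest negatively curved example is
hyperbolic space, and it is the subject of this paper.

Let $n\ge2$. We use the model
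\[
\HH=\{x\in\R^{n+1}: z>0\},\qquad z=\ip{x}{e},\qquad e=(0,\dots,0,1),
\]
with the metric $z^{-2}|dx|^2$, and write $v_z=\ip ve$ for any vector $v$. Inner
products, unit normals, convexity, closures and the measures $dA$, $dx$ are always
Euclidean. The maps $x\mapsto ax+b$ with $a>0$ and $b_z=0$ form a simply transitive
group of isometries of $\HH$. For a domain $\Omega$ with boundary $\Sigma$ and outer
normal $\nu$, the invariant surface energies and the volume are
\[
\mathcal E(\Sigma)=\int_\Sigma F(\nu)\,z^{-n}dA,\qquad
\operatorname{Vol}(\Omega)=\int_\Omega z^{-n-1}dx .
\]
We assume that $F:\Sph^n\to(0,\infty)$ is smooth and elliptic, that is,
$A_F=\nabla^2F+F\,\mathrm{Id}>0$. No symmetry of $F$ is required. Then $F$ is the
support function of a smooth strictly convex body $W$, the Wulff shape, whose
boundary is parametrized by the Cahn--Hoffman map
$\Phi(\nu)=\nabla F(\nu)+F(\nu)\nu$.

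Let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of
$d(\Phi\circ\nu)=A_F\circ d\nu$ on $\Sigma$. We call
\begin{equation}\label{lambda}
\lambda_i=z\kappa_i-\Phi_z(\nu)
\end{equation}
the \emph{anisotropic principal curvatures of $\Sigma$ in $\HH$}, and define $H_k$ by
$\prod_i(1+s\lambda_i)=\sum_k\binom nkH_ks^k$. These quantities are invariant under
the group, and for $F\equiv1$ they are the usual hyperbolic curvatures. The first
variation of $\mathcal E$ along a field $Y$ is
$n\int_\Sigma H_1\ip Y\nu z^{-n-1}dA$. Hence the equilibria are the hypersurfaces
with constant $H_1$.

For $F\equiv1$, Alexandrov \cite{Al} showed by reflection that a closed embedded
equilibrium in $\HH$ is a geodesic sphere. Korevaar \cite{Ko} and Montiel--Ros
\cite{MR} treated constant $H_k$. For general $F$ there are no reflections. In flat
space the problem was nevertheless solved by He--Li--Ma--Ge \cite{HLMG}, using
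integral formulas. For left-invariant energies on curved groups, Myrikova \cite{My}
studied the isoperimetric problem in the hyperbolic plane, and Pozuelo--Ritor\'e
\cite{PR} studied Wulff shapes in the sub-Finsler Heisenberg group. We know of no
published classification of embedded anisotropic equilibria in $\HH$ for $n\ge2$.
Our main result gives one.

\begin{theorem}\label{thm:closed}
Let $\Sigma\subset\HH$ be a smooth closed connected embedded hypersurface on which
$H_k$ is constant for some $k\in\{1,\dots,n\}$. Then $\Sigma=c+r\,\p W$ for some
$r>0$ and $c\in\R^{n+1}$ with $c_z>rF(-e)$.
\end{theorem}

Conversely, all $\lambda_i$ equal $c_z/r$ on $c+r\,\p W$.

We obtain Theorem \ref{thm:closed} as a special case of a result for drops in a
container. Let $K\subset\R^{n+1}$ be a closed convex set with non-empty interior
$\Ki$. Let $\Omega\subset\Ki$ be a bounded connected open set with
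$\overline\Omega\subset\HH$, and put
\[
\Sigma=\p\Omega\cap\Ki,\qquad \p\Sigma=\overline\Sigma\cap\p K .
\]
We say that $\Sigma\ne\emptyset$ is a \emph{compact embedded hypersurface in $K$} if
each point of $\overline\Sigma$ has a neighborhood $U$ carrying a smooth function
$\psi$ with $\nabla\psi\neq0$ and
\[
\Omega\cap U=\Ki\cap\{\psi<0\},\qquad \overline\Sigma\cap U=K\cap\{\psi=0\}.
\]
The container may have edges and corners, and $\p\Sigma$ may meet them. By a
\emph{normal of $K$ at $x\in\p K$} we mean the outer unit normal $N$ of any
supporting hyperplane at $x$.

Given $\omega\in\Wi$, we call $\Sigma$ \emph{$\omega$-capillary} if
\begin{equation}\label{young}
\ip{\Phi(\nu)}N=\ip\omega N\qquad\text{for all $x\in\p\Sigma$ and all normals $N$ of
$K$ at $x$.}
\end{equation}
This is Young's law for the wetting energy
$\int_{\p\Omega\cap\p K}\ip\omega N z^{-n}dA$. When $\omega=0$ we speak of a
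\emph{free boundary} hypersurface.

\begin{theorem}\label{thm:cone}
Let $K$ be a convex cone with vertex $p\in\HH$, let $\omega\in\Wi$, and let $\Sigma$
be a compact embedded $\omega$-capillary hypersurface in $K$. Assume one of the
following.
\begin{itemize}
\item[(a)] $H_1$ is constant.
\item[(b)] $K$ is polyhedral, $\omega_z=0$, $\Sigma$ is connected, and $H_k$ is
constant for some $k\in\{2,\dots,n\}$.
\end{itemize}
Then $\Omega=(c+r\Wi)\cap\Ki$ for some $c\in\R^{n+1}$ and $r>0$.
\end{theorem}

Cones may contain lines. Thus $K$ can be $\R^{n+1}$, or either side of a horosphere,
of a totally geodesic hyperplane or of an equidistant hypersurface through $\infty$.
For these half-spaces, (a) covers every wetting coefficient in $(-F(-N),F(N))$, which
is the whole range compatible with transversal contact. For wedges and general cones,
wetting data that do not come from a vector $\omega\in\Wi$ are not treated here.

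The Euclidean counterparts of Theorem \ref{thm:cone} are due to Wente \cite{We},
Choe--Park \cite{CP}, Jia--Wang--Xia--Zhang \cite{JWXZ1,JWXZ2,JWXZ3} and Ma--Ma--Yang
\cite{MMY}. In $\HH$ with $F\equiv1$, see Hu--Wei--Xia--Zhou \cite{HWXZ} for a
half-space and Pyo \cite{Py} for free boundaries in a wedge.

The proof has two ingredients. We state them for $\omega=0$, since the general case
follows by translating $W$ (see Section \ref{sec:prelim}). The first is a
Heintze--Karcher inequality, valid in any convex container.

\begin{theorem}\label{thm:HK}
Let $\Sigma$ be a compact embedded hypersurface in a closed convex set $K$. Suppose
that $H_1>0$ on $\overline\Sigma$ and that
\begin{equation}\label{ineqbc}
\ip{\Phi(\nu)}N\le0\qquad\text{for all $x\in\p\Sigma$ and all normals $N$ of $K$ at
$x$.}
\end{equation}
Then
\begin{equation}\label{HK}
\int_\Sigma\frac{F(\nu)}{H_1}\,z^{-n-1}dA\ \ge\ (n+1)\int_\Omega z^{-n-2}dx .
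\end{equation}
Equality holds if and only if $\Omega=(c+r\Wi)\cap\Ki$ with $c\in K$ and $r>0$.
\end{theorem}

The second is a family of Minkowski formulas.

\begin{theorem}\label{thm:Mink}
Let $K$ be a convex cone with vertex $p$, and let $\Sigma$ be a compact embedded free
boundary hypersurface in $K$. Then
\begin{equation}\label{Mink}
\int_\Sigma\bigl(p_z\,H_{k-1}F(\nu)-H_k\ip{x-p}\nu\bigr)\,z^{-n-1}dA=0
\end{equation}
for $k=1$. If $K$ is polyhedral, \eqref{Mink} holds for every $k\in\{1,\dots,n\}$.
\end{theorem}

\begin{remark}
The classical proofs of such statements move $\Sigma$ along normal geodesics
\cite{HK,MR}. The invariant anisotropic analogue is the flow with velocity
$z\Phi(\nu)$. In general it does not preserve the family $c+r\,\p W$, so it is not
suited to a sharp inequality. We move along the straight segments $x-t\Phi(\nu)$
instead. The weight $z^{-n-2}$ and a projective change of the parameter $t$ then turn
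the Euclidean Jacobian into $\prod_i(1-s\lambda_i)$; see \eqref{change}. For
$F\equiv1$ these segments are geodesics of the conformal metric that Brendle
\cite{Br} associates with the static potential $1/z$, and for closed $\Sigma$,
\eqref{HK} is his inequality for that potential.

Covering $\Omega$ by first contacts with Wulff shapes goes back to \cite{MR,HLMG}.
Translating the Wulff shape to absorb the wetting energy, and ruling out contacts on
$\p\Sigma$, are ideas of \cite{JWXZ1,JWXZ2,JWXZ3}. The way the two ingredients are
combined is due to Ros \cite{Ro}.
\end{remark}

For $F\equiv1$, Theorem \ref{thm:cone} gives a hyperbolic version of the wedge theorem
of \cite{JWXZ2}.

\begin{corollary}\label{cor:wedge}
Let $\Sigma$ be a compact connected embedded hypersurface in a wedge of $\HH$ bounded
by two totally geodesic hyperplanes with dihedral angle $\gamma\in(0,\pi)$. Suppose
that it meets the faces at constant angles $\theta_1,\theta_2\in(0,\pi)$ with
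\[
|\pi-\theta_1-\theta_2|<\gamma<\pi-|\theta_1-\theta_2| .
\]
If one of the hyperbolic mean curvatures $H_1,\dots,H_n$ is constant, then $\Sigma$ is
totally umbilical.
\end{corollary}

Finally, compactness can be replaced by an integrability condition.

\begin{theorem}\label{thm:noncompact}
Let $\Gamma$ be a discrete group of horizontal translations, possibly trivial. Let
$\Omega\neq\emptyset$ be a $\Gamma$-invariant open set with smooth boundary $\Sigma$
and $\overline\Omega\subset\HH$. If $H_1$ is constant and
$\int_{\Sigma/\Gamma}z^{-n-1}dA<\infty$, then $\Omega$ is a horoball $\{z>a\}$ or a
disjoint union of sets $c+r\Wi$.
\end{theorem}

This covers all closed embedded equilibria in a hyperbolic cusp. The hypothesis
$\overline\Omega\subset\HH$ says that $\infty$ is the only possible ideal point of
$\Omega$. So Theorem \ref{thm:noncompact} is an anisotropic counterpart of the theorem
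of do Carmo--Lawson \cite{dCL}, with an area hypothesis that they do not need.

Section \ref{sec:prelim} collects elementary facts about Wulff shapes and containers.
Theorems \ref{thm:Mink} and \ref{thm:HK} are proved in Section \ref{sec:integral}, and
the rigidity results in Section \ref{sec:Alex}.

\section{Preliminaries}\label{sec:prelim}

Let $F^o$ be the gauge of $W$, so that $W=\{F^o\le1\}$. By strict convexity,
\begin{equation}\label{support}
\ip w\nu\le F(\nu)\quad\text{for }w\in W,\qquad\text{with equality only for }
w=\Phi(\nu).
\end{equation}
On a hypersurface we abbreviate $\Phi=\Phi(\nu)$ and $F=F(\nu)=\ip\Phi\nu$. The map
$d\Phi=A_F\circ d\nu$ sends each tangent space to itself. It is conjugate to the
symmetric map $A_F^{1/2}\,d\nu\,A_F^{1/2}$, so the $\kappa_i$ are real.

\begin{lemma}\label{lem:wulff}
Let $x\in\Sigma\cap(c+r\,\p W)$ with $r>0$.
\begin{itemize}
\item[(i)] If $c+r\Wi$ is contained in $\Omega$ near $x$, then $\kappa_i(x)\le1/r$ for
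all $i$.
\item[(ii)] If $\Omega\subset c+rW$, then $\lambda_i(x)\ge c_z/r$ for all $i$.
\end{itemize}
Moreover, if $\kappa_1=\dots=\kappa_n=\kappa$ on a connected hypersurface, then the
function $\kappa$ and the vector $\Phi-\kappa x$ are constant on it.
\end{lemma}

\begin{proof}
On $c+r\,\p W$ we have $\Phi=(x-c)/r$, so $\kappa_i=1/r$ and $\lambda_i=c_z/r$. In (i)
and (ii) the two hypersurfaces have the same outer normal at $x$, and their second
fundamental forms are ordered. Conjugating by $A_F^{1/2}$ gives the two claims.

For the last statement, differentiate $d\Phi=\kappa\,dx$. This gives
$d\kappa\wedge dx=0$, hence $d\kappa=0$ because $n\ge2$.
\end{proof}

\subsection*{Translating the Wulff shape}
For $\omega\in\Wi$, the function $F-\ip\omega\cdot$ is again positive and elliptic.
Its Wulff shape is $W-\omega$, its Cahn--Hoffman map is $\Phi-\omega$, and by
\eqref{lambda} its principal curvatures are $\lambda_i+\omega_z$. Condition
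\eqref{young} becomes the free boundary condition for the new function. Constancy of
$H_1$ is preserved, and if $\omega_z=0$ then every $H_k$ is unchanged. It therefore
suffices to prove Theorem \ref{thm:cone} for $\omega=0$.

\subsection*{The container}
We shall use the following consequence of the separation theorem. If $x\in\p K$, then
\begin{equation}\label{inward}
\ip vN<0\ \text{ for all normals $N$ at $x$}\quad\Longrightarrow\quad
x+\epsilon v\in\Ki\ \text{ for small }\epsilon>0 .
\end{equation}
Indeed, otherwise the ray $\{x+\epsilon v:\epsilon\ge0\}$ would miss $\Ki$. A
hyperplane separating the two would support $K$ at $x$ and have $\ip vN\ge0$.

Let $\Sigma$ be a free boundary hypersurface and $x\in\p\Sigma$. Choose $w$ with
$x+w\in\Ki$. The vector $w'=w-F^{-1}\ip w\nu\,\Phi$ is tangent to $\{\psi=0\}$, and
$\ip{w'}N<0$ for all normals $N$ at $x$. Near $x$, the set $\p K$ is therefore a
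Lipschitz graph in the direction $w'$. It follows that $\Sigma$ is locally a Lipschitz
domain in $\{\psi=0\}$. Using $w'-\delta\nu$ with $\delta>0$ small, we see that
$\Omega$ is a Lipschitz domain too. So Stokes' theorem applies on both.

\subsection*{G\aa rding's inequalities}
We recall a standard fact; see \cite{Ga} and \cite[Lemma 2.1]{HLMG}. Suppose that
$\Sigma$ is connected, that $H_k>0$ on $\Sigma$, and that all $\lambda_i$ are positive
at one point. Then
\begin{equation}\label{garding}
H_1\ge H_2^{1/2}\ge\dots\ge H_k^{1/k}>0\qquad\text{on }\Sigma .
\end{equation}

\section{Minkowski type formulas and the Heintze--Karcher type inequality}
\label{sec:integral}

\subsection{Minkowski type formulas}
For $\R^{n+1}$-valued forms $\beta_0,\dots,\beta_n$ on $\Sigma$, put
\[
[\beta_0,\dots,\beta_n]=\sum_{\pi}\operatorname{sgn}(\pi)\,
\beta_0^{\pi(0)}\wedge\dots\wedge\beta_n^{\pi(n)},
\]
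where $\pi$ runs over the permutations of the coordinate indices. The bracket is
unchanged when two adjacent $1$-forms are exchanged. It changes sign when a $0$-form is
exchanged with a neighbor. An exponent denotes a repeated entry, and we orient $\Sigma$
so that $[\nu,dx^n]=n!\,dA$.

Consider the tangent-valued $1$-forms
\[
\sigma=\frac{dx}z,\qquad\alpha=d\Phi-\Phi_z\,\sigma .
\]
Then $\alpha=S\sigma$, where $S=z\,d\Phi-\Phi_z\,\mathrm{Id}$ has eigenvalues
$\lambda_i$. For any vector $Y$,
\[
[Y,(\sigma+s\alpha)^n]=n!\,\ip Y\nu\det(\mathrm{Id}+sS)\,z^{-n}dA .
\]
Comparing coefficients of $s^k$, we get
\begin{equation}\label{bracket}
[Y,\alpha^k,\sigma^{n-k}]=n!\,\ip Y\nu\,H_k\,z^{-n}dA .
\end{equation}

\begin{lemma}\label{lem:form}
Let $X=\varepsilon x-p$ with $\varepsilon\in\{0,1\}$ and $p\in\R^{n+1}$, and let
$\xi=X/z$. For $1\le k\le n$, the $(n-1)$-form
$\beta=[\xi,\Phi,\alpha^{k-1},\sigma^{n-k}]$ satisfies
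\[
d\beta=n!\,\bigl(H_k\ip X\nu-p_zH_{k-1}F\bigr)\,z^{-n-1}dA .
\]
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
d\sigma=-\sigma_z\wedge\sigma,\qquad d\alpha=-\alpha_z\wedge\sigma,\qquad
d\xi=\varepsilon\sigma-\sigma_z\,\xi,\qquad d\Phi=\alpha+\Phi_z\sigma .
\]
Hence
\[
d\beta=-\varepsilon[\Phi,\alpha^{k-1},\sigma^{n-k+1}]+[\xi,\alpha^k,\sigma^{n-k}]
+\mathcal R,
\]
where
\begin{align*}
\mathcal R={}&\Phi_z[\xi,\alpha^{k-1},\sigma^{n-k+1}]
-(k-1)\,\alpha_z\wedge[\xi,\Phi,\alpha^{k-2},\sigma^{n-k+1}]\\
&-(n-k+1)\,\sigma_z\wedge[\xi,\Phi,\alpha^{k-1},\sigma^{n-k}] .
\end{align*}
The middle term is absent when $k=1$.

Now consider the $n+2$ entries $\xi,\Phi,\alpha^{k-1},\sigma^{n-k+1}$. Make each of
them $\R^{n+2}$-valued by repeating its $z$-component as a new first component. Their
bracket in $\R^{n+2}$ vanishes, since two components coincide. Expanding it along the
first component gives
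\[
\xi_z[\Phi,\alpha^{k-1},\sigma^{n-k+1}]-\mathcal R=0 .
\]
Therefore
\[
d\beta=(\xi_z-\varepsilon)[\Phi,\alpha^{k-1},\sigma^{n-k+1}]
+[\xi,\alpha^k,\sigma^{n-k}] .
\]
Since $\xi_z-\varepsilon=-p_z/z$, the lemma follows from \eqref{bracket}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Mink}]
Apply Lemma \ref{lem:form} with $X=x-p$. By Stokes' theorem, it is enough to show that
$\beta$ vanishes almost everywhere on $\p\Sigma$.

Let $x$ be a point where the Lipschitz manifold $\p\Sigma$ has a tangent space, and let
$N$ be a normal of $K$ at $x$. The function $\ip\cdot N$ attains its maximum over
$\p\Sigma$ at $x$, so $\sigma$ maps $T_x\p\Sigma$ into $N^\perp$. We have $\xi\perp N$
because $K$ is a cone with vertex $p$, and $\Phi\perp N$ by the free boundary
condition. For $k=1$, all $n+1$ entries of $\beta$ thus take values in the
$n$-dimensional space $N^\perp$, and $\beta=0$ on $T_x\p\Sigma$.

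Suppose that $K$ is polyhedral. Then $\p\Sigma$ is covered by finitely many facets. On
the part lying in the facet with normal $N$, the function $\ip\Phi N$ vanishes. Its
differential along $\p\Sigma$ therefore vanishes almost everywhere on that part. There
$\alpha$ also maps $T_x\p\Sigma$ into $N^\perp$, so $\beta=0$ for every $k$.
\end{proof}

We shall combine \eqref{Mink} with the identity
\begin{equation}\label{div}
\operatorname{div}\bigl(z^{-n-1}(\varepsilon x-p)\bigr)=(n+1)\,p_z\,z^{-n-2}.
\end{equation}
If $K$ is a cone with vertex $p$, then $x-p$ is tangent to $\p K$, and \eqref{div}
gives
\begin{equation}\label{volume}
\int_\Sigma\ip{x-p}\nu\,z^{-n-1}dA=(n+1)\,p_z\int_\Omega z^{-n-2}dx .
\end{equation}

\subsection{Heintze--Karcher type inequality}
Define
\[
\zeta(x,t)=x-t\,\Phi(\nu(x))
\]
and
\[
Z=\bigl\{(x,t)\in\Sigma\times(0,\infty):\ \zeta(x,t)\in\Omega,\ \
t\kappa_i(x)\le1\text{ for all }i\bigr\}.
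\]
The next proposition deals with interior points, faces and corners in a single
argument.

\begin{proposition}\label{prop:cover}
If \eqref{ineqbc} holds, then $\zeta(Z)=\Omega$.
\end{proposition}

\begin{proof}
Fix $y\in\Omega$. Let $t>0$ be the minimum of $F^o(\cdot-y)$ over $\overline\Sigma$,
attained at $x$, and put $B=y+t\Wi$. The convex set $B\cap\Ki$ contains $y$ and does
not meet $\p\Omega$. Hence
\begin{equation}\label{inside}
B\cap\Ki\subset\Omega .
\end{equation}
Set $v=t\,\Phi(\nu(x))-(x-y)$. If $x\in\p\Sigma$, then \eqref{ineqbc} and $y\in\Ki$
give
\begin{equation}\label{vN}
\ip vN\le-\ip{x-y}N<0\qquad\text{for all normals $N$ at $x$.}
\end{equation}

Suppose that $v\ne0$, and let $\epsilon>0$ be small. The point
$x_\epsilon=x+\epsilon v$ has three properties.
\begin{itemize}
\item It lies in $\Ki$. This is clear if $x\in\Sigma$, and follows from \eqref{vN} and
\eqref{inward} if $x\in\p\Sigma$.
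\item It lies in $B$. Indeed, $x_\epsilon-y=(1-\epsilon)(x-y)+\epsilon t\Phi$ is a
proper convex combination of two distinct points of $t\,\p W$.
\item It does not lie in $\Omega$. Indeed, $\ip v\nu>0$ by \eqref{support}, so
$\psi(x_\epsilon)>0$.
\end{itemize}
This contradicts \eqref{inside}. Hence $v=0$, that is, $y=x-t\Phi$. By \eqref{vN} we
have $x\notin\p\Sigma$. Finally, \eqref{inside} and Lemma \ref{lem:wulff}(i) give
$t\kappa_i(x)\le1$. So $(x,t)\in Z$ and $y=\zeta(x,t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
We have $\p_t\zeta=-\Phi$, and $d\zeta=\mathrm{Id}-t\,d\Phi$ on $T\Sigma$. The Jacobian
of $\zeta$ on $Z$ is therefore $F\prod_i(1-t\kappa_i)$. Write $z=z(x)$, and let
$z_t=z-t\Phi_z$ be the height of $\zeta(x,t)$. It is positive on $Z$. Proposition
\ref{prop:cover} and the area formula give
\begin{equation}\label{area}
\int_\Omega z^{-n-2}dx\le\int_\Sigma F\int_{\{t:\,(x,t)\in Z\}}
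z_t^{-n-2}\prod_i(1-t\kappa_i)\,dt\,dA .
\end{equation}

For fixed $x$ we substitute $s=t/z_t$. This is an increasing bijection from
$\{t>0:z_t>0\}$ onto $\{s>0:1+s\Phi_z>0\}$, with inverse $t=sz/(1+s\Phi_z)$. By
\eqref{lambda},
\[
\frac{ds}{dt}=\frac z{z_t^2},\qquad
1-t\kappa_i=\frac{z_t-t\lambda_i}{z}=\frac{z_t}z\,(1-s\lambda_i).
\]
All powers of $z_t$ cancel, and we obtain
\begin{equation}\label{change}
z_t^{-n-2}\prod_i(1-t\kappa_i)\,dt=z^{-n-1}\prod_i(1-s\lambda_i)\,ds .
\end{equation}
Let $I_x$ be the set of values of $s$ for which $(x,t)\in Z$. On $I_x$ every factor
$1-s\lambda_i$ is non-negative, so $I_x\subset(0,1/H_1]$. By the arithmetic--geometric
mean inequality,
\begin{equation}\label{amgm}
\int_{I_x}\prod_i(1-s\lambda_i)\,ds\le\int_0^{1/H_1}(1-sH_1)^n\,ds
=\frac1{(n+1)H_1}.
\end{equation}
Now \eqref{HK} follows from \eqref{area}, \eqref{change} and \eqref{amgm}.

\medskip
Assume that equality holds in \eqref{HK}. Then it holds in \eqref{amgm} for almost
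every $x$. At such a point all $\lambda_i$ coincide, and $I_x$ has full measure in
$(0,1/H_1)$. By continuity $\Sigma$ is umbilical.

Let $\Sigma_0$ be a component of $\Sigma$. By Lemma \ref{lem:wulff}, the common value
$\kappa=(H_1+\Phi_z)/z$ of the $\kappa_i$ is constant on $\Sigma_0$. Take
$x\in\Sigma_0$ with equality in \eqref{amgm}. Since $1+s\Phi_z>0$ on $I_x$, we have
$\kappa\ge0$. As $s$ runs over $(0,1/H_1)$, the parameter $t$ runs over $(0,1/\kappa)$,
where $1/0=\infty$. So $\zeta(x,t)\in\Omega$ for almost every $t$ in this interval.
Since $\Omega$ is bounded, $\kappa>0$.

Put $r=1/\kappa$. The point $c=x-r\Phi$ does not depend on $x\in\Sigma_0$, and
$\Sigma_0$ is an open subset of $\p B$, where $B=c+r\Wi$. By continuity
$c\in\overline\Omega\subset K$, and the open set
\[
D=\{c+\rho\,(x-c):x\in\Sigma_0,\ 0<\rho<1\}\subset B\cap\Ki
\]
is contained in $\overline\Omega$.

Let $x\in\overline{\Sigma_0}\cap\p K$, and let $N$ be a normal of $K$ at $x$. Then
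$\ip{x-c}N=r\ip\Phi N\le0$, while $c\in K$ gives the opposite inequality. So the segment
$[c,x]$ lies in a supporting hyperplane and misses $\Ki$. Consequently $D$ is open and
closed in $\Ki\setminus(\Sigma_0\cup\{c\})$.

Both $\Omega\setminus\{c\}$ and $(B\cap\Ki)\setminus\{c\}$ are connected subsets of
$\Ki\setminus(\Sigma_0\cup\{c\})$, and both meet $D$. Hence both are contained in $D$.
It follows that $\overline\Omega=\overline D=\overline B\cap K$. As $\Omega$ is the
interior of its closure, $\Omega=B\cap\Ki$.

Conversely, let $\Omega=(c+r\Wi)\cap\Ki$ with $c\in K$. Then $\Sigma$ is umbilical,
$\Sigma\times(0,r)\subset Z\subset\Sigma\times(0,r]$, and $\zeta$ is injective on
$\Sigma\times(0,r)$. So \eqref{area} and \eqref{amgm} are equalities.
\end{proof}

\section{Alexandrov type theorems}\label{sec:Alex}

To use \eqref{garding} we need a point at which all $\lambda_i$ are positive. We find it
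by enclosing $\Omega$ in a Wulff shape whose center lies slightly behind the vertex.
This choice forces the contact to occur away from $\p K$.

\begin{proposition}\label{prop:elliptic}
Let $K$ be a convex cone with vertex $p\in\HH$, and let $\Sigma$ be a compact embedded
free boundary hypersurface in $K$. Then all $\lambda_i$ are positive at some point of
$\Sigma$.
\end{proposition}

\begin{proof}
Choose $w$ with $p+w\in\Ki$, so short that $q=p-w$ lies in $\HH$. For $x\in\p K$ and
every normal $N$ at $x$,
\begin{equation}\label{behind}
\ip{x-q}N=\ip wN<0 .
\end{equation}
Let $r>0$ be the maximum of $F^o(\cdot-q)$ over $\overline\Omega$, attained at $x$.

If $x\notin\overline\Sigma$, then $\Omega$ coincides with $\Ki$ near $x$. By
\eqref{behind} and \eqref{inward}, the point $x+\epsilon(x-q)$ lies in $\Omega$ for
small $\epsilon>0$. This contradicts maximality.

If $x\in\p\Sigma$, set $v=x-q-r\Phi$. By \eqref{behind} and the free boundary
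condition, $\ip vN<0$ for all normals $N$ at $x$. In particular $v\ne0$, so
$\ip v\nu<0$ by \eqref{support}. Thus $x+\epsilon v\in\Omega$ for small $\epsilon>0$.
The point $x-q\in r\,\p W$ is a proper convex combination of $r\Phi$ and
$x+\epsilon v-q$. These are distinct points of $rW$, which contradicts strict
convexity.

Hence $x\in\Sigma$, and Lemma \ref{lem:wulff}(ii) gives $\lambda_i(x)\ge q_z/r>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cone} and \ref{thm:closed}]
By Section \ref{sec:prelim} we may assume $\omega=0$. Put
\[
P=\int_\Sigma F\,z^{-n-1}dA,\qquad V=\int_\Omega z^{-n-2}dx .
\]
Let $H_k$ be constant, with $k=1$ in case (a). Since $p_z>0$, formulas \eqref{Mink} and
\eqref{volume} give
\begin{equation}\label{key}
\int_\Sigma H_{k-1}F\,z^{-n-1}dA=(n+1)H_kV .
\end{equation}

In case (a) this reads $P=(n+1)H_1V$. So $H_1>0$, and equality holds in \eqref{HK}.

In case (b), Proposition \ref{prop:elliptic} shows that $H_k=\lambda^k$ for some
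$\lambda>0$. By \eqref{garding}, $H_1\ge\lambda$ and $H_{k-1}\ge\lambda^{k-1}$ on
$\overline\Sigma$. Then \eqref{key} gives $P\le(n+1)\lambda V$, and \eqref{HK} gives
\[
(n+1)V\le\int_\Sigma\frac F{H_1}\,z^{-n-1}dA\le\frac P\lambda\le(n+1)V .
\]
So equality holds in \eqref{HK} in this case too.

The equality statement of Theorem \ref{thm:HK} now proves Theorem \ref{thm:cone}.
Theorem \ref{thm:closed} is the case $K=\R^{n+1}$, with $\Omega$ the region enclosed by
$\Sigma$. The condition $c_z>rF(-e)$ says that $c+rW\subset\HH$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wedge}]
The edge of the wedge has an ideal point because $n\ge2$. Move this point to $\infty$
by an isometry. The wedge becomes $K\cap\HH$, where $K$ is a polyhedral cone whose
vertex can be taken anywhere on its edge. The normals $N_1,N_2$ of the two faces are
horizontal, and $\ip{N_1}{N_2}=-\cos\gamma$.

The contact conditions read $\ip\nu{N_i}=-\cos\theta_i$. They take the form
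\eqref{young} with $F\equiv1$ if we choose $\omega\in\operatorname{span}(N_1,N_2)$ with
$\ip\omega{N_i}=-\cos\theta_i$. Then $\omega_z=0$ and
\[
(1-|\omega|^2)\sin^2\gamma=\sin^2\theta_1\sin^2\theta_2
-(\cos\gamma+\cos\theta_1\cos\theta_2)^2 .
\]
The right-hand side is positive exactly when
$\cos(\theta_1+\theta_2)<-\cos\gamma<\cos(\theta_1-\theta_2)$, which is the hypothesis
on the angles. So $\omega\in\Wi$. By Theorem \ref{thm:cone}, $\Sigma$ lies on a
Euclidean sphere, and is therefore totally umbilical in $\HH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noncompact}]
Define $P$ and $V$ as above, integrating over $\Sigma/\Gamma$ and $\Omega/\Gamma$. By
hypothesis $P<\infty$. Every maximal vertical segment in $\Omega$ has its lower endpoint
on $\Sigma$. Integrating along these segments gives
$(n+1)V\le\int_{\Sigma/\Gamma}z^{-n-1}dA<\infty$.

The hyperbolic manifold $\HH/\Gamma$ is complete. So it carries compactly supported
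functions $0\le\chi_j\le1$ with $\chi_j\to1$ pointwise and with Euclidean gradient
$|\nabla\chi_j|\le1/(jz)$. Take $X=-e$, which is $\Gamma$-invariant, and take $k=1$ in
Lemma \ref{lem:form}. Then $|\beta|\le Cz^{-n}$. We apply Stokes' theorem to
$\chi_j\beta$, and the divergence theorem together with \eqref{div} to
$\chi_jz^{-n-1}X$. The terms containing $\nabla\chi_j$ are $O(1/j)$. In the limit,
\[
P=H_1\int_{\Sigma/\Gamma}\ip X\nu z^{-n-1}dA=(n+1)H_1V .
\]
In particular $H_1>0$.

The proof of Proposition \ref{prop:cover} applies with $K=\R^{n+1}$, because $\Sigma$ is
non-empty and closed in $\R^{n+1}$. The map $\zeta$ is $\Gamma$-equivariant, so
\eqref{area}--\eqref{amgm} hold on the quotient. The identity $P=(n+1)H_1V$ forces
equality in \eqref{amgm} almost everywhere. Thus $\Sigma$ is umbilical. By Lemma
\ref{lem:wulff}, each component is a whole hyperplane ($\kappa=0$) or a whole
hypersurface $c+\kappa^{-1}\p W$.

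If $\kappa<0$, then $H_1=\kappa z-F(e)<0$ at the point where $\nu=e$, which is
impossible. If $\kappa=0$, the hyperplane lies in $\HH$ and so is horizontal. Then
$H_1>0$ forces $\nu=-e$ and $H_1=F(-e)$. If $\kappa>0$, then $H_1=\kappa c_z>F(-e)$, and
$\Omega$ lies on the inner side of the component. Since $H_1$ is constant, all
components are of the same type.

If they are hyperplanes, a vertical line directed upwards enters $\Omega$ at each of
them. So there is only one, and $\Omega=\{z>a\}$.

Otherwise, let $B=c+r\Wi$ be the region bounded by one component. Suppose that $B$
contains further components. There are finitely many of them, and the part of $B$
outside all of them is connected. This part is adjacent to the inner side of $\p B$ and
to the outer side of another component. It would then lie both inside and outside
$\Omega$, which is absurd. Hence $B$ is a component of $\Omega$. Every component of
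$\Omega$ has non-empty boundary, so every component arises in this way.
\end{proof}

\end{document}
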